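\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bs}{\mathbf s}

\title{\bf\Large The optimal range for the biased cross-intersection inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_{\bp}$ and $\mu_{\bq}$ be the product measures on $2^{[n]}$ given by $\bp,\bq\in(0,1)^n$. Wu and Feng proved that cross-intersecting families satisfy $\mu_{\bp}(\cA)\mu_{\bq}(\cB)\le\max_i p_iq_i$ when every pair $(p_i,q_i)$ lies in the square $(0,1/2]^2$. We determine the largest set that can replace this square. It is the region $\Delta$ that Tokushige found for constant vectors, and it is bounded by infinitely many algebraic arcs. We classify all extremal pairs in this range. We also prove a dimension-free linear stability theorem throughout the interior of $\Delta$, without assuming that one coordinate maximizes both vectors. Finally, we show that deciding whether the inequality holds for an arbitrary given pair of vectors is coNP-hard.
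\end{abstract}

\tableofcontents

\section{Introduction}

Let $[n]=\{1,\dots,n\}$. Families $\cA,\cB\subseteq2^{[n]}$ are \textit{cross-intersecting} if each member of $\cA$ meets each member of $\cB$. The basic example consists of two copies of a \textit{star} $\cS_j=\{A\subseteq[n]:j\in A\}$. Extending the Erd\H os--Ko--Rado theorem \cite{EKR}, Pyber \cite{Pyber} and Matsumoto and Tokushige \cite{MT} showed that stars maximize $|\cA||\cB|$ for uniform families whose members have size at most $n/2$.

We study the weighted form of this problem. For $\bp\in(0,1)^n$, put
\[
\mu_{\bp}(\cA)=\sum_{A\in\cA}\prod_{i\in A}p_i\prod_{i\notin A}(1-p_i).
\]
Since $\mu_{\bp}(\cS_j)=p_j$, stars are optimal for $\bp,\bq$ exactly when
\begin{equation}\label{eq:main}
\mu_{\bp}(\cA)\mu_{\bq}(\cB)\le\max_{i\in[n]}p_iq_i
\quad\text{for all cross-intersecting }\cA,\cB\subseteq2^{[n]}.
\end{equation}
Suda, Tanaka and Tokushige \cite{STT} proved \eqref{eq:main} when one coordinate maximizes both vectors and all other entries are at most $1/2$. Their conjecture that the common maximum is unnecessary was settled, in corrected form, by Wu and Feng.

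\begin{theorem}[Wu--Feng \cite{WF}]\label{thm:WF}
Inequality \eqref{eq:main} holds for all $\bp,\bq\in(0,1/2]^n$.
\end{theorem}

They also found the equality cases, proved linear stability in $(0,1/2)^n$ under the common-maximum assumption, and asked for which $\bp,\bq\in(0,1)^n$ inequality \eqref{eq:main} holds \cite[Problem 4.1]{WF}.

More is known for constant vectors. Chang, Liu and Liu \cite{CLL} proved the analogue of \eqref{eq:main} for $r$ families with biases at most $1-1/r$. For two families, Tokushige \cite{Tok} went beyond $1/2$, as follows. For $j\in[n]$ and $\emptyset\ne T\subseteq[n]\setminus\{j\}$, the families
\[
\cA_{j,T}=\{A: j\in A\text{ or }T\subseteq A\},\qquad
\cB_{j,T}=\{B: j\in B\text{ and }T\cap B\neq\emptyset\}
\]
are cross-intersecting. If $|T|=k$ and $(p_i,q_i)=(p,q)$ for all $i$, the product of their measures is $pq\,(1+(1-p)p^{k-1})(1-(1-q)^k)$. This is at most $pq$ if and only if
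\[
q\le e_k(p):=1-\Bigl(1+\frac1{(1-p)p^{k-1}}\Bigr)^{-1/k}.
\]
Define
\[
e(p)=\inf_{k\ge1}e_k(p),\qquad
\Delta=\bigl\{(p,q)\in(0,1)^2:\max\{p,q\}\le e(\min\{p,q\})\bigr\}.
\]
The region $\Delta$ contains $(0,1/2]^2$, and every point of this square other than $(1/2,1/2)$ is interior to $\Delta$. Tokushige \cite[Theorem 1]{Tok} proved \eqref{eq:main} for constant vectors with $1/2<q<e(p)$. His proof uses the Kruskal--Katona theorem, which depends on the symmetry between the coordinates.

Our main result is that arbitrary points of $\Delta$ may be mixed. A family is \textit{increasing} if it is closed under taking supersets, and $\cA^*$ denotes the family of all sets that meet every member of $\cA$.

\begin{theorem}\label{thm:main}
Let $\Gamma\subseteq(0,1)^2$. Inequality \eqref{eq:main} holds for all $n$ and all $\bp,\bq$ with $(p_1,q_1),\dots,(p_n,q_n)\in\Gamma$ if and only if $\Gamma\subseteq\Delta$.

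Moreover, let $(p_i,q_i)\in\Delta$ for all $i$, and put $d=\max_ip_iq_i$, so that $d\le1/4$. If $d<1/4$, then, up to interchanging $(\cA,\bp)$ and $(\cB,\bq)$, the pairs attaining equality are exactly the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cA=\cB=\cS_j$, where $p_jq_j=d$.
\item $(\cA,\cB)=(\cA_{j,T},\cB_{j,T})$, where $p_jq_j=d$ and, for some positive integer $k\in\{|T|-1,|T|\}$,
\[
p_j<q_j=e_k(p_j)=e_{|T|}(p_j),
\]
exactly $k$ elements $i\in T$ have $(p_i,q_i)=(p_j,q_j)$, and the remaining element, if there is one, has $(p_i,q_i)=(q_j,p_j)$.
\end{enumerate}
If $d=1/4$, equality holds exactly when $\cB=\cA^*$ and $\cA$ is an increasing family of measure $1/2$ depending only on coordinates with $p_i=q_i=1/2$.
\end{theorem}

In particular, stars are the only extremal pairs in the interior of $\Delta$, as Tokushige conjectured for constant vectors \cite[Conjecture 2]{Tok}. Our second result shows that they are also stable there.

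\begin{theorem}\label{thm:stab}
Let $d=\max_ip_iq_i$, and assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item All $(p_i,q_i)$ lie in a compact subset $\Gamma$ of the interior of $\Delta$.
\item $\bp,\bq\in(0,1/2]^n$ and $d<1/4$.
\end{enumerate}
If $\varepsilon\ge0$ and $\cA,\cB\subseteq2^{[n]}$ are cross-intersecting with $\mu_{\bp}(\cA)\mu_{\bq}(\cB)\ge(1-\varepsilon)d$, then for some $j\in[n]$,
\[
\mu_{\bp}(\cA\triangle\cS_j)+\mu_{\bq}(\cB\triangle\cS_j)\le C\varepsilon.
\]
The constant $C$ depends only on $\Gamma$ in case \textup{(a)}, and only on $d$ in case \textup{(b)}.
\end{theorem}

Part (b) removes the common-maximum assumption from the stability theorem of \cite{WF}. In part (a), no boundary point of $\Delta$ can be allowed, because of the other extremal pairs in Theorem~\ref{thm:main}.

Theorem~\ref{thm:main} answers the question of Wu and Feng for hypotheses that place every $(p_i,q_i)$ in a fixed region. For individual vectors we do not give a characterization. We show instead that there is no efficiently checkable one unless $\mathrm P=\mathrm{NP}$.

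\begin{theorem}\label{thm:hard}
Deciding whether \eqref{eq:main} holds for given rational vectors $\bp,\bq$ is coNP-hard, even if $p_i+q_i<1$ for all $i$.
\end{theorem}

From \cite{WF} we take the induction on coordinate sections and the interpolation in log-odds. The underlying differential inequality goes back to Moore and Shannon \cite{MS} and Esary and Proschan \cite{EP}. Two further ingredients are needed beyond $1/2$. The first is a comparison of two product measures that is sharp for subcubes of every codimension; see \cite{EKL,CLL} for related comparisons with constant vectors. The second is a choice of the coordinate used in the induction: we show that the step can fail only at coordinates of small influence, and that it cannot fail at all of them. Stability then follows by perturbing the vectors inside $\Delta$.

Sections~\ref{sec:main}, \ref{sec:stab} and \ref{sec:hard} contain the proofs of Theorems~\ref{thm:main}, \ref{thm:stab} and \ref{thm:hard}. Section~\ref{sec:end} closes with an open problem.

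\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

If $p\le q$ and $(p,q)\notin\Delta$, then $q>e_k(p)$ for some $k$, and a pair $(\cA_{j,T},\cB_{j,T})$ with $|T|=k$ violates \eqref{eq:main} for the constant vectors. By symmetry, $\Gamma\subseteq\Delta$ is necessary. In the rest of this section, all $(p_i,q_i)$ lie in $\Delta$.

\subsection{Monotone reduction}\label{sec:mono}

Let $\cA^\uparrow$ be the smallest increasing family containing $\cA$. If $\cA,\cB$ are cross-intersecting, then $\cB\subseteq(\cA^\uparrow)^*$. Every set has positive measure, so for both the bound and the equality cases it suffices to consider \textit{dual pairs}, meaning that $\cA$ is increasing and $\cB=\cA^*$. For such a pair, $\cB=\{B:[n]\setminus B\notin\cA\}$ and $\cA=\cB^*$. We write
\[
x=\mu_{\bp}(\cA),\qquad y=\mu_{\bq}(\cB)=1-\mu_{\mathbf1-\bq}(\cA).
\]

For a coordinate $i$, let $\cA(\bar i)=\{A\in\cA:i\notin A\}$ and $\cA(i)=\{A\setminus\{i\}:i\in A\in\cA\}$, viewed as families on $[n]\setminus\{i\}$. Let $x_0\le x_1$ be their respective $\bp$-measures, and define $y_0\le y_1$ in the same way from $\cB$ and $\bq$. Both $(\cA(\bar i),\cB(i))$ and $(\cA(i),\cB(\bar i))$ are dual pairs. If $\cA$ depends on $i$, then $x_0<x_1$ and $y_0<y_1$. With $(p,q)=(p_i,q_i)$, we have
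\begin{gather}
x=(1-p)x_0+px_1,\qquad y=(1-q)y_0+qy_1,\label{eq:xy}\\
xy=x_0y_0+p(x_1-x_0)y_0+q(y_1-y_0)x_0+pq(x_1-x_0)(y_1-y_0).\label{eq:expand}
\end{gather}

\subsection{The boundary of the region}

The inequality $q\le e_k(p)$ is equivalent to
\[
F_k(p,q):=(1-p)p^{k-1}\bigl((1-q)^{-k}-1\bigr)\le1,
\]
and subtraction gives, for $k\ge2$,
\begin{equation}\label{eq:Fk}
F_k(p,q)\ge F_{k-1}(p,q)\iff(1-p)(1-q)^k\ge1-p-q.
\end{equation}

\begin{lemma}\label{lem:e}
We have $e(1/2)=1/2$. On $(0,1/2)$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $e$ is locally Lipschitz, $1/2<e(p)<1-p$, and $e(p)\le2-\sqrt2$.
\item $e(p)=1/(2-p)$ for $p\le1-1/\sqrt2$.
\item $p+e(p)$ and $p\,e(p)$ are strictly increasing, and for $p\le a<1/2$,
\[
e(p)\le e(a)+\Bigl(\frac{e(a)}{1-a}\Bigr)^3(a-p).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $e_k(p)\to1-p$ locally uniformly on $(0,1)$. For $p\le1/2$, every $e_k(p)$ exceeds $1/2$, since $e_1(p)=1/(2-p)$ and $(1-p)p^{k-1}\le2^{-k}$ for $k\ge2$. Hence $e(1/2)=1/2$. If $p<1/2$, then $F_k(p,1-p)=\frac{1-p}p(1-p^k)>1$ for large $k$, so $e(p)<1-p$. Thus $e$ is locally the minimum of finitely many $e_k$. The function $e_1$ increases, $e_2$ decreases on $(0,1/2)$, and both equal $2-\sqrt2$ at $1-1/\sqrt2$. This proves (i).

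For $q=e_1(p)$ we have $1-p-q-(1-p)(1-q)^2=q^2(1-4p+2p^2)$, which is nonnegative for $p\le1-1/\sqrt2$. The subtraction behind \eqref{eq:Fk} then shows that $F_k(p,q)$ is nonincreasing in $k$. This proves (ii).

For (iii), let $e$ be differentiable at $p$, and put $q=e(p)$, $u=1-q$ and $\sigma=q/(1-p)<1$. We claim that $-e'(p)\le\sigma^3$. Choose $k$ with $e(p)=e_k(p)$, so that $e'(p)=e_k'(p)$. The claim is clear for $k=1$. For $k\ge2$ we have $F_k=1\ge F_{k-1}$, and \eqref{eq:Fk} gives
\[
\sigma\ge1-u^k,\qquad \frac{1-p}p\le\frac q{u(1-u^{k-1})}.
\]
Differentiating $F_k(p,e_k(p))=1$, we obtain
\[
-e'(p)=\frac{u(1-u^k)}k\Bigl(\frac{k-1}p-\frac1{1-p}\Bigr)
\le\frac{\sigma(1-u^k)}k\Bigl(\frac{k-1}{1-u^{k-1}}-\frac u{1-u}\Bigr).
\]
The last bracket is at most $k-1$, because $mu^m/(1-u^m)\le u/(1-u)$ for every integer $m\ge1$. Since $u<1/2$, we also have $1-1/k\le1-u^k\le\sigma$. The claim follows. It implies that $p+e(p)$, $p\,e(p)$ and $e(p)/(1-p)$ have positive derivative almost everywhere. Integrating the claim over $[p,a]$ completes the proof.
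\end{proof}

Since $e(p)\le1-p$ on $(0,1)$, every point of $\Delta$ has $p+q\le1$, with equality only at $(1/2,1/2)$. The case $d=1/4$ now follows as in \cite{WF}. Indeed, $x\le\mu_{\mathbf1-\bq}(\cA)=1-y$, with equality exactly when $\cA$ depends only on coordinates with $p_i+q_i=1$. So $xy\le1/4$, with the stated equality cases.

From now on, fix $d\in(0,1/4)$ and put $\Delta_d=\{(p,q)\in\Delta:pq\le d\}$. By Lemma~\ref{lem:e}, there is a unique $a\in(0,1/2)$ with $a\,e(a)=d$. Set
\[
b=e(a),\quad u=1-b,\quad \delta=1-a-b,\quad
\lambda=\frac a{1-a},\quad\rho=\frac ua,\quad\sigma=\frac b{1-a},\quad K=\frac\rho\sigma.
\]
Then $a<u<1/2<b$, and
\[
d=ab,\qquad Kd=d+\delta=(1-a)u,\qquad \lambda K=\frac ub,\qquad
\sigma\rho=\frac{u(1-u)}{a(1-a)}>1.
\]
The next lemma collects the numerical estimates needed when $a$ is not small. Put
\[
(c,\beta)=\begin{cases}(\sqrt2-1,\;1/3)&\text{if }\delta\ge0.09,\\ (2/5,\;2/5)&\text{if }\delta<0.09.\end{cases}
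\]
By Lemma~\ref{lem:e}(i), $c\le u$.

\begin{lemma}\label{lem:num}
Suppose that $a\ge0.24$, and put $w=d+\delta$. Then
\begin{align}
1-2\sqrt d&\le(1+c)\delta,\label{eq:n1}\\
1+(1+c)(K-1)&<K^{1+\beta},\label{eq:n2}\\
\beta^2(1-d)(c+w)&\le w(1-c-w).\label{eq:n3}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:n1} says that $(a,b)$ belongs to the convex set
\[
E_c=\{(s,t):0<s\le t,\ (\sqrt t-\sqrt s)^2\le c(1-s-t)\}.
\]
This set is closed under decreasing $t$ towards $s$. Each $e_k$ is convex, because $1-e_k(p)$ is the increasing concave function $z(1+z^k)^{-1/k}$ evaluated at the concave function $z=(1-p)^{1/k}p^{1-1/k}$. Consider the following five points.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
s&0.24&1-1/\sqrt2&1/3&3/8&7/16\\
t&0.57&2-\sqrt2&0.574&0.568&0.541\\ \hline
e_k(s)\le t\text{ for }k=&1&1,2&2&2,3&3\\
(1-2\sqrt{st})/(1-s-t)&<1.38&=\sqrt2&<1.36&<1.36&<1.26
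\end{array}
\]
Consecutive points share an index $k$, so the polygonal line through them lies on or above the graph of $e$. Hence $(a,b)\in E_{\sqrt2-1}$ for $0.24\le a\le7/16$, and $(a,b)\in E_{2/5}$ for $1/3\le a\le7/16$.

For $a\ge7/16$, put $t=1/2-a$ and choose $k\ge4$ with $\theta=2^kt\in(1/2,1]$. Taking logarithms in $F_k(a,b)\le1$ gives
\[
4t\le\log\frac{1-a}a\le k\log\frac ua-\log(1-u^k)\le\frac{k\delta}a+\frac{16}{15}\,2^{-k}.
\]
Since $4\theta-\frac{16}{15}\ge\frac{44}{15}\theta^2$ on $[1/2,1]$, we get $\delta\ge\frac{44}{15}\cdot\frac{a2^k}k\,t^2\ge\frac{77}{15}t^2$. Therefore
\[
(\sqrt b-\sqrt a)^2\le(\sqrt{1-a}-\sqrt a)^2=1-\sqrt{1-4t^2}\le2.01\,t^2\le\tfrac25\delta,
\]
and again $(a,b)\in E_{2/5}$.

By Lemma~\ref{lem:e}(iii), $\delta$ decreases as $a$ increases. So $a\le1/3$ implies $\delta\ge2/3-0.574>0.09$, and \eqref{eq:n1} follows in all cases. Also, $\delta\le0.76-1/1.76<0.2$ by Lemma~\ref{lem:e}(ii).

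If $\delta<0.09$, then \eqref{eq:n2} is Bernoulli's inequality. Otherwise $K=1+\delta/d\ge1+4\delta/(1-\delta)^2>1.43$. The function $(K^{4/3}-1)/(K-1)$ is increasing and exceeds $1.42>\sqrt2$ at $K=1.43$. This proves \eqref{eq:n2}.

By \eqref{eq:n1}, $w\ge\sqrt d-1/4+\delta\ge1/4$. Moreover, $w=(1-a)(1-b)\le(1+\delta)^2/4$ and $1-d=1+\delta-w$. In the two cases, \eqref{eq:n3} therefore follows from
\begin{align*}
w(0.58-w)-\tfrac19(1.2-w)(0.42+w)&\ge0\qquad(0.25\le w\le0.36),\\
w(0.6-w)-0.16\,(1.09-w)(0.4+w)&\ge0\qquad(0.25\le w\le0.3),
\end{align*}
respectively. Both left sides are concave, and both are positive at the ends of their intervals.
\end{proof}

\subsection{Comparison of the measures}

Let $\Psi$ be the piecewise linear function on $[1,\infty)$ with nodes $(a^{-k},u^{-k})$, $k\ge0$. The nodes lie on the graph of $X^{\log u/\log a}$, so $\Psi$ is increasing and its slopes strictly decrease. Define
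\[
f(t)=\frac1{\Psi(1/t)}\quad(0<t\le1),\qquad f(0)=0.
\]
For $k\ge0$, the increasing, strictly concave function
\[
f_k(t)=\frac{Ku^kt}{a^k+(K-1)t}
\]
corresponds to the line through the $k$th and $(k+1)$st nodes. Thus $f\ge f_k$ on $[0,1]$, with equality on $[a^{k+1},a^k]$.

We record some properties of $f$. The relation $s\le1-f_0(t)$ is equivalent to $Kst\le(1-s)(1-t)$, so it is symmetric in $s$ and $t$. Also,
\begin{equation}\label{eq:f0}
t(1-f_0(t))-d=\frac{(t-a)(b-t)}{1+(K-1)t}.
\end{equation}
Since $f_k'(a^k)=\sigma\rho^{k-1}$, we have, away from the points $a^k$,
\begin{equation}\label{eq:slope}
f'>\sigma\ \text{ on }(0,a),\qquad f'>1\ \text{ on }(0,a^2).
\end{equation}
The inequality $F_k(a,b)\le1$ reads $u^{-k}\le1+\lambda a^{-k}$. Hence $\Psi(X)\le1+\lambda X$ for all $X\ge1$, that is,
\begin{equation}\label{eq:line}
(1-f(t))(1+t/\lambda)\le1\qquad(0\le t\le1).
\end{equation}
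Finally, for $t_1,\dots,t_m\in(0,1]$,
\begin{equation}\label{eq:submult}
f(t_1\cdots t_m)\le f(t_1)\cdots f(t_m).
\end{equation}
To see this, write $(1/t_i,\Psi(1/t_i))=\mathbb E(a^{-N_i},u^{-N_i})$, where the $N_i$ are independent and each is supported on one nonnegative integer or on two consecutive ones. With $N=\sum N_i$, inequality \eqref{eq:submult} is Jensen's inequality $\Psi(\mathbb Ea^{-N})\ge\mathbb E\Psi(a^{-N})$.

\begin{lemma}\label{lem:type}
If $(p,q)\in\Delta_d$, then $q\le1-f(p)$, with equality exactly at $(a,b)$ and $(b,a)$. In particular, $(1-p)(1-q)\ge Kpq$.
\end{lemma}

\begin{proof}
If $p<a$, then $q\le e(p)\le b+\sigma^3(a-p)<1-f(p)$ by Lemma~\ref{lem:e} and \eqref{eq:slope}. For $p\ge a$ we have $f(p)=f_0(p)$. If $a\le p\le b$, use $q\le d/p$ and \eqref{eq:f0}. If $p>b$, then $q<a$, so the first case gives $p<1-f(q)\le1-f_0(q)$. By symmetry, $q<1-f_0(p)$.
\end{proof}

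\begin{lemma}\label{lem:twopoint}
Let $(p,q)\in\Delta_d$, $0\le x_0\le x_1\le1$ and $x=(1-p)x_0+px_1$. Then
\[
f(x)\le qf(x_0)+(1-q)f(x_1),
\]
and the inequality is strict if $0<x_0<x_1$.
\end{lemma}

\begin{proof}
We may assume that $x_1>0$. Choose $g=f_k$ with $g(x)=f(x)$, and write $g(t)=\alpha t/(1+\kappa t)$ with $\alpha,\kappa>0$. Put $q^*=(1-p)/(1+\kappa px_1)$. Then $g(px_1)=(1-q^*)g(x_1)$, and
\[
g(x)=g(px_1)+q^*\frac{\alpha x_0}{1+\kappa x}\le g(px_1)+q^*g(x_0),
\]
strictly if $0<x_0<x_1$. If $q\le q^*$, the right side is at most $(1-q)g(x_1)+qg(x_0)$, and we use $g\le f$. If $q>q^*$, then $q^*g(x_0)\le qf(x_0)$, while \eqref{eq:submult} and Lemma~\ref{lem:type} give $g(px_1)\le f(p)f(x_1)\le(1-q)f(x_1)$.
\end{proof}

\begin{proposition}\label{prop:compare}
If all $(p_i,q_i)$ lie in $\Delta_d$, then every dual pair satisfies $y\le1-f(x)$. If equality holds and $\cA\ne\emptyset$, then $\cA=\{A:T\subseteq A\}$ for some $T\subseteq[n]$.
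\end{proposition}

\begin{proof}
Use induction on $n$. The case $n=0$ follows from $f(0)=0$ and $f(1)=1$. At any coordinate, induction and Lemma~\ref{lem:twopoint} give
\[
1-y=q(1-y_1)+(1-q)(1-y_0)\ge qf(x_0)+(1-q)f(x_1)\ge f(x).
\]
If equality holds, then $x_0=0$ or $x_0=x_1$ at every coordinate. Thus each coordinate on which $\cA$ depends belongs to all members of $\cA$.
\end{proof}

\subsection{A two-section inequality}

\begin{lemma}\label{lem:section}
Let $(p,q)\in\Delta_d$, $0<x_0<x_1\le1$ and $0\le y_0<y_1\le1$. Suppose that
\[
x_0y_1\le d,\qquad x_1y_0\le d,\qquad y_1\le1-f(x_0),\qquad x_1\le1-f(y_0),
\]
and that the numbers $x,y$ defined by \eqref{eq:xy} satisfy $xy\ge d$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $y_0=0$, then $xy=d$, $(p,q)=(a,b)$, $y_1=1-f(x_0)$, and \eqref{eq:line} is an equality at $t=x_0$.
\item If $y_0>0$, then $a>0.24$, $\min\{x_0,y_0\}\ge d$ and $x_0+y_0\ge1-\delta-c$.
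\end{enumerate}
\end{lemma}

\begin{proof}
We first apply three modifications. Each preserves the hypotheses and strictly increases $xy$ if it changes anything. None increases $x_0$ or $y_0$, or turns a positive $y_0$ into zero.

First, suppose that $x_0>a$. The function
\[
G(t)=\bigl((1-p)t+px_1\bigr)\bigl((1-q)y_0+qd/t\bigr)
\]
is strictly convex, and $G(x_1)\le d\le xy\le G(x_0)$. As $a<x_0<x_1$, it follows that $G(a)>xy$. We replace $(x_0,y_1)$ by $(a,b)$, noting that $y_1\le d/x_0<b$. If $y_0>a$, we then replace $(y_0,x_1)$ by $(a,b)$ in the same way.

Second, we increase $x_1$ and $y_1$, as \eqref{eq:f0} permits, to arrange that
\begin{equation}\label{eq:normal}
x_0,y_0\le a,\qquad x_1=1-f(y_0),\qquad y_1=1-f(x_0).
\end{equation}
Whenever the hypotheses and \eqref{eq:normal} hold, we have
\begin{equation}\label{eq:xa}
x>a.
\end{equation}
Indeed, $b\le x_1\le1-f_0(y_0)$, so $y_0\le1-f_0(x_1)=1-f(x_1)$. Lemma~\ref{lem:twopoint} gives $y<1-f(x)\le1-f_0(x)$, and \eqref{eq:xa} follows from $xy\ge d$ and \eqref{eq:f0}.

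Third, suppose that $q>b$. Then $p<a$, and $q-b\le\sigma^3(a-p)$ by Lemma~\ref{lem:e}(iii). Replace $(p,q)$ by $(a,b)$, replace $x_0$ by
\[
\tilde x_0=x_0-\frac{a-p}{1-a}(x_1-x_0),
\]
and replace $y_1$ by $1-f(\tilde x_0)$. This leaves $x$ unchanged, so $\tilde x_0>0$ by \eqref{eq:xa}. By \eqref{eq:slope}, the change in $y$ is
\[
b\bigl(f(x_0)-f(\tilde x_0)\bigr)-(q-b)(y_1-y_0)
>\sigma^2(a-p)\bigl(x_1-x_0-\sigma(y_1-y_0)\bigr).
\]
The right side is nonnegative. To see this, note that $x_1\ge b+\sigma(a-y_0)=\sigma(1-y_0)$ by \eqref{eq:slope}, and that $\sigma(1-y_1)\ge\sigma f_1(x_0)\ge\sigma\rho x_0\ge x_0$.

We now have \eqref{eq:normal} and $q\le b$. If $y_0=0$, then $x_1=1$ and
\[
xy=y_1\bigl(qx_0+pq(1-x_0)\bigr)\le y_1\bigl(bx_0+d(1-x_0)\bigr)
=d(1-f(x_0))(1+x_0/\lambda)\le d.
\]
So the modifications changed nothing, and equality holds throughout. This proves (i).

Suppose that $y_0>0$. The situation is now symmetric in the two families, so the third modification also lets us assume that $p\le b$. Increase $p,q$ within $(0,b]$ until $pq=d$. By \eqref{eq:expand}, this does not decrease $xy$, and $xy$ is a convex function of $p$ along the arc $pq=d$, $a\le p\le b$. We may therefore move $(p,q)$ to an end of the arc, and by symmetry assume that $(p,q)=(a,b)$.

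Put $z=x_0-\lambda f(y_0)$. Then $x=a+(1-a)z$, so $z>0$ by \eqref{eq:xa}. Moreover,
\[
1\le\frac{xy}d=(x_1+x_0/\lambda)(y_1+\lambda Ky_0)=(1+z/\lambda)\bigl(1-f(x_0)+\lambda Ky_0\bigr).
\]
Comparison with \eqref{eq:line} at $t=z$ gives
\begin{equation}\label{eq:star}
f(x_0)-f(z)\le\lambda Ky_0.
\end{equation}
We also use $D(t)=f(t)-t$. This function is increasing on $[0,a^2]$ and concave on $[a^2,a]$, with
\begin{equation}\label{eq:D}
D(a^2)=\delta(u+a)<\delta,\qquad D(d)=D(a)=\delta.
\end{equation}

\textbf{Step 1: $a>0.24$.} Otherwise $b=1/(2-a)$ by Lemma~\ref{lem:e}(ii), so $\lambda^2K=a$. Put $X=1+y_0/\lambda$ and $Y=1+x_0/\lambda$. Both lie in $(1,2-a]$. By \eqref{eq:line}, $x_1\le1/X$ and $y_1\le1/Y$, so
\[
\frac{xy}d\le\Bigl(\frac1X+Y-1\Bigr)\Bigl(\frac1Y+a(X-1)\Bigr)
=1-\frac{X-1}{XY}\Bigl[1-aY\bigl(1+X(Y-1)\bigr)\Bigr].
\]
The square bracket is at least its value at $X=Y=2-a$, namely $(1-a)\bigl(1-a-a(2-a)^2\bigr)$. This is positive for $a\le0.24$, a contradiction.

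\textbf{Step 2: $y_0\ge d$.} Suppose that $y_0<d$. Since $f_1(d)=Kd$, strict concavity gives $f(y_0)\ge f_1(y_0)>Ky_0$. If $z\le a^2$, then $D(x_0)\ge D(z)$ by the properties of $D$. Hence $f(x_0)-f(z)\ge x_0-z>\lambda Ky_0$, contrary to \eqref{eq:star}.

If $z>a^2$, then $f=f_1$ on $[z,a]$, and concavity gives
\[
f(x_0)-f(z)\ge h(y_0),\qquad\text{where }h(t)=f_1(a)-f_1\bigl(a-\lambda f_1(t)\bigr).
\]
The function $h$ is linear fractional, has no pole in $[0,d]$, and vanishes at $0$. We have $h'(0)=\sigma\rho\lambda K>\lambda K$. Since $a-\lambda f_1(d)=a-au=d$, we also have $h(d)=au=\lambda Kd$. Thus the linear fractional function $h(t)/t$ strictly decreases to $\lambda K$ on $(0,d]$. This again contradicts \eqref{eq:star}.

\textbf{Step 3: the remaining bounds.} By \eqref{eq:normal}, the AM--GM inequality and \eqref{eq:n1},
\[
\delta(1-x_0-y_0)+aD(y_0)+bD(x_0)=1-x-y\le1-2\sqrt d\le(1+c)\delta.
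\]
Step 2 and \eqref{eq:D} give $D(y_0)\ge\delta$. Therefore
\begin{equation}\label{eq:sum}
x_0+y_0\ge a-c+bD(x_0)/\delta.
\end{equation}
Suppose that $v=x_0/a<b$. Since $z>0$, we have $x_0>\lambda(y_0+\delta)\ge\lambda Kd=au>a^2$. The first of these inequalities gives $x_0+y_0<v-\delta$. Concavity of $D$ on $[a^2,d]$ gives $D(x_0)\ge\delta(u+v)$. Now \eqref{eq:sum} yields
\[
c>a+\delta+b(u+v)-v=u+u(b-v)>u,
\]
contrary to $c\le u$. Hence $x_0\ge d$. Then $D(x_0)\ge\delta$, and \eqref{eq:sum} gives $x_0+y_0\ge a+b-c=1-\delta-c$.
\end{proof}

\subsection{Choosing the coordinate}

Let $\cC$ be increasing and $\bs\in(0,1)^n$. The \textit{influence} of coordinate $i$ is
\[
I_i=\mu_{\bs}(\cC(i))-\mu_{\bs}(\cC(\bar i))=\frac{\partial\mu_{\bs}(\cC)}{\partial s_i}.
\]
Put $V=\mu_{\bs}(\cC)(1-\mu_{\bs}(\cC))$ and $\mathcal E=\sum_is_i(1-s_i)I_i$. The coefficients $\hat c_T$ of $\mathbf 1_{\cC}$ in the orthonormal Fourier basis of $\mu_{\bs}$ satisfy the standard identities
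\[
\sum_{T\ne\emptyset}\hat c_T^2=V,\qquad
\sum_{T\ni i}\hat c_T^2=s_i(1-s_i)I_i,\qquad
\hat c_{\{i\}}^2=s_i(1-s_i)I_i^2;
\]
see \cite[Chapter 8]{OD}. Hence $\mathcal E=\sum_T|T|\hat c_T^2\ge2V-\mathcal E\max_iI_i$, that is,
\begin{equation}\label{eq:poincare}
\mathcal E\ge\frac{2V}{1+\max_iI_i}\ge V.
\end{equation}
The next lemma refines the log-odds comparison of \cite{WF}, which uses only $\mathcal E\ge V$.

\begin{lemma}\label{lem:influence}
Let all $(p_i,q_i)$ lie in $\Delta_d$. If a dual pair satisfies $x_0,y_0>0$ and $Kx_0y_0\ge\beta^2(1-x_0)(1-y_0)$ at every coordinate, then
\[
(1-x)(1-y)\ge K^{1+\beta}xy.
\]
\end{lemma}

\begin{proof}
Let $L(s)=\log\frac s{1-s}$. Define a path $\bs(t)$, $0\le t\le1$, from $\bp$ to $\mathbf1-\bq$ by making each $L(s_i(t))$ affine in $t$. By Lemma~\ref{lem:type}, $s_i'\ge s_i(1-s_i)\log K$. For an increasing family $\cC$ of measure strictly between $0$ and $1$, the chain rule and \eqref{eq:poincare} give
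\begin{equation}\label{eq:odds}
\frac{\mathrm d}{\mathrm dt}L\bigl(\mu_{\bs(t)}(\cC)\bigr)\ge\frac{2\log K}{1+\max_iI_i}\ge\log K.
\end{equation}
Fix $i$ and $t$, and let $g_0,g_1$ be the $\bs(t)$-measures of $\cA(\bar i)$ and $\cA(i)$. They lie in $(0,1)$ because $x_0,y_0>0$. Apply \eqref{eq:odds} to $\cA(\bar i)$ on $[0,t]$ and to $\cA(i)$ on $[t,1]$. This gives
\[
L(g_0)\ge L(x_0)+t\log K,\qquad L(1-g_1)\ge L(y_0)+(1-t)\log K.
\]
The influence $I=g_1-g_0$ of $i$ on $\cA$ satisfies $g_0(1-g_1)\le(1-I)^2/4$, so
\[
\beta^2\le\frac{g_0(1-g_1)}{(1-g_0)g_1}=\frac{g_0(1-g_1)}{g_0(1-g_1)+I}\le\Bigl(\frac{1-I}{1+I}\Bigr)^2.
\]
Thus $2/(1+I)\ge1+\beta$ for all $i$ and $t$. Integrating \eqref{eq:odds} for $\cC=\cA$ gives $L(1-y)-L(x)\ge(1+\beta)\log K$.
\end{proof}

\subsection{Induction and equality}

We show by induction on $n\ge0$ that every dual pair satisfies $xy\le d$ when all $(p_i,q_i)$ lie in $\Delta_d$. For $n=0$ the product is zero. Consider a dual pair with $xy\ge d$, and delete the coordinates on which $\cA$ does not depend. By induction and Proposition~\ref{prop:compare}, applied with the two families in either order, the four displayed constraints of Lemma~\ref{lem:section} hold at every coordinate.

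Suppose that $x_0,y_0>0$ at every coordinate. By Lemma~\ref{lem:section}(ii), $a>0.24$, so Lemma~\ref{lem:num} applies. Fix a coordinate and put $S=x_0+y_0\le x+y\le1$. Lemma~\ref{lem:section}(ii) gives $x_0y_0\ge d(S-d)$ and $S-d\ge1-c-w$. Using $Kd=w$ and \eqref{eq:n3}, we obtain
\[
\frac{Kx_0y_0}{(1-x_0)(1-y_0)}=\frac{Kx_0y_0}{1-S+x_0y_0}
\ge\frac{w(S-d)}{(1-d)(1-S+d)}\ge\frac{w(1-c-w)}{(1-d)(c+w)}\ge\beta^2.
\]
Lemma~\ref{lem:influence} and \eqref{eq:n1} now give
\[
K^{1+\beta}\le1+\frac{1-x-y}{xy}\le1+\frac{1-2\sqrt d}d\le1+(1+c)(K-1),
\]
which contradicts \eqref{eq:n2}.

After interchanging the families if necessary, we therefore have $y_0=0$, and hence $x_1=1$, at some coordinate $j$. If also $x_0=0$, then $\cA=\cB=\cS_j$ and $xy=p_jq_j\le d$. If $x_0>0$, then $xy=d$ by Lemma~\ref{lem:section}(i). This completes the induction and proves \eqref{eq:main}.

It remains to describe the case $y_0=0<x_0$. By Lemma~\ref{lem:section}(i), $(p_j,q_j)=(a,b)$ and $y_1=1-f(x_0)$. By Proposition~\ref{prop:compare}, $\cA(\bar j)$ consists of the supersets of a set $T$, which is nonempty since $x_0<1$. Thus $(\cA,\cB)=(\cA_{j,T},\cB_{j,T})$, and
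\[
\prod_{i\in T}(1-q_i)=f\Bigl(\prod_{i\in T}p_i\Bigr)\le\prod_{i\in T}f(p_i)\le\prod_{i\in T}(1-q_i).
\]
By Lemma~\ref{lem:type}, each $(p_i,q_i)$ with $i\in T$ equals $(a,b)$ or $(b,a)$. Let these occur $k$ and $\ell$ times, respectively. The variable $N$ in the proof of \eqref{eq:submult} then takes each of the values $k,\dots,k+\ell$ with positive probability. Equality in Jensen's inequality forces $\ell\le1$.

Finally, equality in \eqref{eq:line} at $x_0=a^kb^\ell$ means that the line $1+\lambda X$ passes through the nodes of $\Psi$ with indices $k$ and $k+\ell$. This holds exactly when $k\ge1$ and $e_k(a)=e_{k+\ell}(a)=b$. We have obtained the conditions in Theorem~\ref{thm:main}(ii).

Conversely, those conditions imply $q_j=e(p_j)$, so $(p_j,q_j)=(a,b)$. They give equality in \eqref{eq:submult} and \eqref{eq:line}, and hence $xy=d(1-f(x_0))(1+x_0/\lambda)=d$. This proves Theorem~\ref{thm:main}.\qed

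\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

We may assume that $\varepsilon$ is small, by enlarging $C$, and positive, by letting $\varepsilon\to0$. Implied constants depend only on $\Gamma$ in case (a), and only on $d$ in case (b). We apply the notation of Section~\ref{sec:mono} to the dual pair $(\cA^\uparrow,(\cA^\uparrow)^*)$, for which $xy\ge(1-\varepsilon)d$.

\begin{lemma}\label{lem:centre}
At some coordinate $j$ we have $x_0+y_0=O(\varepsilon)$.
\end{lemma}

\begin{proof}
In case (b), increase each $(p_i,q_i)$ to a point of $\Gamma=\{(p,q)\in(0,1/2]^2:pq=d\}$, which is a compact subset of the interior of $\Delta$. This does not decrease the measure of any increasing family. So it suffices to treat case (a).

Choose $\gamma>1$ such that $(\theta p,\theta'q)\in\Delta$ whenever $(p,q)\in\Gamma$ and $\theta,\theta'\in[\gamma^{-2},\gamma^2]$. Then $\gamma^4d\le1/4$. By symmetry, assume that $x\le y$, so that $x\le\sqrt d\le1/(2\gamma^2)$. For $1\le\theta\le\gamma$, let $x(\theta),x_0(\theta),x_1(\theta)$ denote the measures taken with $\theta\bp$ in place of $\bp$.

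Fix $i$. Apply Theorem~\ref{thm:main} to $\theta\bp,\bq$ with the $i$th pair replaced by $(\gamma\theta p_i,q_i/\gamma)$, and then by $(\theta p_i/\gamma,\gamma q_i)$. Averaging the two bounds and using \eqref{eq:expand}, we get
\[
x(\theta)y+\frac{(\gamma-1)^2}{2\gamma}\Bigl(\theta p_i\bigl(x_1(\theta)-x_0(\theta)\bigr)y_0+q_i(y_1-y_0)x_0(\theta)\Bigr)\le\theta d.
\]
Since $x(\theta)y\ge(1-\varepsilon)d$, every coordinate satisfies
\begin{equation}\label{eq:perturb}
\bigl(x_1(\theta)-x_0(\theta)\bigr)y_0+(y_1-y_0)x_0(\theta)=O(\varepsilon+\theta-1).
\end{equation}

We next find an influential coordinate. Fix $M>0$ with $1+1/M<2-1/\gamma$, and put $\theta_0=(1-\varepsilon)^{-M}=1+O(\varepsilon)$. For small $\varepsilon$ we have $\theta_0/(1-\varepsilon)\le\gamma$. For $1\le\theta\le\theta_0$, Theorem~\ref{thm:main} gives
\[
x(\theta)\le\frac{\theta d}y\le\frac{\theta x}{1-\varepsilon}\le\frac1{2\gamma}.
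\]
In particular, $\log x(\theta_0)-\log x(1)\le(1+1/M)\log\theta_0$. By the mean value theorem, $\theta x'(\theta)\le(1+1/M)x(\theta)$ for some $\theta\in(1,\theta_0)$. Under $\mu_{\theta\bp}$ we have $\theta x'(\theta)=\sum_i\theta p_iI_i\ge\mathcal E$. Hence \eqref{eq:poincare} yields
\[
1+\max_iI_i\ge\frac{2(1-x(\theta))}{1+1/M}\ge\frac{2-1/\gamma}{1+1/M}>1.
\]
So at some coordinate $j$, the difference $x_1(\theta)-x_0(\theta)$ is at least a positive constant, and \eqref{eq:perturb} gives $y_0=O(\varepsilon)$. Then $y_1-y_0\ge y-y_0\ge d/2$ for small $\varepsilon$. Applying \eqref{eq:perturb} with $\theta=1$ gives $x_0=O(\varepsilon)$.
\end{proof}

For this $j$, the original families satisfy $\mu_{\bp}(\cA\setminus\cS_j)+\mu_{\bq}(\cB\setminus\cS_j)\le x_0+y_0=O(\varepsilon)$. Since $p_jq_j\le d$, it follows that
\[
\frac{\mu_{\bp}(\cA\cap\cS_j)}{p_j}\cdot\frac{\mu_{\bq}(\cB\cap\cS_j)}{q_j}\ge\frac{(1-\varepsilon)d-O(\varepsilon)}d=1-O(\varepsilon).
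\]
Neither factor exceeds $1$, so each is $1-O(\varepsilon)$. Thus $\mu_{\bp}(\cS_j\setminus\cA)+\mu_{\bq}(\cS_j\setminus\cB)=O(\varepsilon)$ as well.\qed

\section{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

Given $\mathbf r\in(0,1)^n$, put $p_i=1-r_i$ and $q_i=r_i^2$. Consider a dual pair, and let $z=\mu_{\mathbf r}(\cB)$, so that $x=1-z$. The intersection of two independent $\mu_{\mathbf r}$-random sets has distribution $\mu_{\bq}$. Hence $y\le z^2$, with equality exactly when $\cB$ is closed under intersection. It follows that every cross-intersecting pair has product at most $\max_z(1-z)z^2=4/27$. Equality holds exactly when
\begin{equation}\label{eq:hard}
\cB=\{B:S\subseteq B\},\qquad\cA=\cB^*,\qquad\prod_{i\in S}r_i=\frac23
\end{equation}
for some $S\subseteq[n]$.

We reduce from \textsc{Exact Cover}, which is NP-complete \cite{Karp}: given nonempty proper subsets $E_2,\dots,E_n$ of $[m]$, decide whether some of them partition $[m]$. By the prime number theorem, we can find in polynomial time a power of two $R\ge8$ and primes $\pi_1>\dots>\pi_{m-1}$ in $(2R/3,R)$. Set $t_0=1$, $t_m=2/3$, and $t_\ell=\pi_\ell/R$ for $0<\ell<m$. Define
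\[
r_1=\frac23,\qquad r_i=\prod_{\ell\in E_i}\frac{t_\ell}{t_{\ell-1}}\in(0,1)\quad(2\le i\le n).
\]
If $1\notin S$ and each $\ell$ lies in $n_\ell$ of the sets $E_i$ with $i\in S$, then
\[
\prod_{i\in S}r_i=(2/3)^{n_m}\prod_{\ell=1}^{m-1}t_\ell^{\,n_\ell-n_{\ell+1}}.
\]
By unique factorization, this equals $2/3$ exactly when all $n_\ell=1$. So the sets $S$ in \eqref{eq:hard} are $\{1\}$ and the exact covers.

Let $Q$ be the product of the denominators of $r_1,\dots,r_n$. The number $4/27$ and every product $\mu_{\bp}(\cA)\mu_{\bq}(\cB)$ are integer multiples of $Q^{-3}$. Now increase $r_1$ by $\eta=Q^{-3}/6$. The resulting vectors have polynomial size, and each product of measures changes by at most $3\eta$.

If there is no exact cover, then every cross-intersecting pair other than $(\cS_1,\cS_1)$ now has product at most $4/27-6\eta+3\eta\le p_1q_1$. So \eqref{eq:main} holds. If there is an exact cover, the corresponding pair does not depend on coordinate $1$ and still has product $4/27$. No $r_i$ now equals $2/3$, so $\max_ip_iq_i<4/27$ and \eqref{eq:main} fails.\qed

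\section{Concluding remarks}\label{sec:end}

One coordinate may be allowed to leave $\Delta$. By \eqref{eq:xy}, the ratio $xy/(p_jq_j)$ is nonincreasing in $p_j$ and in $q_j$. Hence \eqref{eq:main} remains true if, starting from vectors covered by Theorem~\ref{thm:main}, we increase the two entries of one product-maximizing coordinate arbitrarily. This recovers the inequality of \cite{STT} also when the common maximum exceeds $1/2$.

The theorem of Chang, Liu and Liu \cite{CLL} for $r$ families concerns constant vectors. Theorem~\ref{thm:main} suggests asking whether coordinates may be mixed there too.

\begin{problem}
Let $r\ge3$ and $\bp^{(1)},\dots,\bp^{(r)}\in(0,1-1/r]^n$. Suppose that $A_1\cap\dots\cap A_r\ne\emptyset$ whenever $A_k\in\cA_k$ for all $k$. Is it true that
\[
\prod_{k=1}^r\mu_{\bp^{(k)}}(\cA_k)\le\max_{i\in[n]}\prod_{k=1}^rp_i^{(k)}\,?
\]
\end{problem}

\end{document}
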